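\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\prim}{\mathrm{prim}}

\title[Moving the puncture]{Moving the puncture: the fundamental group
of a hyperelliptic curve and the Collino cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Colombo's theorem, which relates the regulator of
Collino's higher cycle on a hyperelliptic jacobian to the fundamental groups of
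the curve punctured at either of two Weierstrass points. We compare the two
groups by sliding one puncture to the other, so that none of their periods has
to be computed. The argument works over the integers, and it shows that the
original formula must be corrected by an explicit class of order two.
\end{abstract}

\maketitle
\addtocounter{section}{-1}

\section{Introduction}

By the work of Morgan \cite{Mo} and Hain \cite{H}, the group ring of the
fundamental group of a smooth variety, truncated at a power of the augmentation
ideal $J$, carries a mixed Hodge structure (MHS). For a curve this structure
detects algebraic cycles: Harris \cite{Ha} and Pulte \cite{P} found the
Abel--Jacobi image of the Ceresa cycle in $J/J^3$.

Colombo \cite{Co} took the next step for a hyperelliptic curve $C$ of genus $g$
with Weierstrass points $p,q_1,q_2$. From the quotients $J/J^4$ attached to
$(C-\{q_1\},p)$ and $(C-\{q_2\},p)$ she built an extension class $e$, and she
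identified its primitive part $Pe$ with $2g+1$ times the primitive regulator of
Collino's cycle $Z\in CH^g(JC,1)$ \cite{Cl}. Her proof writes down iterated
integrals of length three on both punctured curves, normalizes the auxiliary
forms occurring in them, and converts their periods into surface integrals by a
bilinear relation for multivalued forms. Sarkar and Sreekantan \cite{SS}
extended this method to other curves. They also report errors in
\cite[Prop.~3.2 and 3.3]{Co}, whose repair lengthens the argument.

Here we prove the theorem (Th.~\ref{main}) by a different route, in the exact
form
$$e=(2g+1)\Big(\reg(Z)-2\log h(p)\int_C\Big)+\tau,
\qquad Pe=(2g+1)\reg(Z)_\prim+\tau,$$
where $h$ is the function defining $Z$ and $\tau$ is an explicit class with
$2\tau=0$. In \cite[Th.~2.1]{Co} the term $\tau$ is absent and the logarithmic
term is printed as $+\log h(p)\int_C$. We show that both changes are necessary.
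In particular the equality $Pe=(2g+1)\reg(Z)_\prim$ holds after multiplication
by 2, but not before.

The idea is the following. A path from $q_1$ to $q_2$ in $C-\{p\}$ drags the
puncture along and so identifies the two fundamental groups. This action of
paths on loops is a morphism of MHS for formal reasons. The difference between
the two MHS on loops is therefore governed by a period of the space of paths,
and this period is the regulator. The factor $2g+1$ comes from a count of
crossings and a contraction of tensors. We need no iterated integral of length
three and no bilinear relation. In exchange we use Hain's MHS on one open
surface, but only through its formal properties.

Several ingredients are known. The 2-chain in Prop.~\ref{period} is that of
\cite[Lemma~1.2]{Co}, parametrized differently. Lemma~\ref{hodge}, which we
prove directly, is an instance of the principle of Hain and Zucker \cite{HZ}
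that parallel transport in a good unipotent variation is a morphism of MHS. The
first formula of Lemma~\ref{graded} is a standard relation in the Lie algebra
of a surface braid group \cite{Be}. Kaenders \cite{K} determined how $J/J^3$
depends on the puncture. Colombo herself computes the effect of moving the
puncture around a separating curve, and sketches a second proof by rigidity of
normal functions over the moduli space (\cite[Sect.~5 and 6.1]{Co}; see also
\cite{LW}). In our argument the curve does not vary.

\medskip

Section 1 expresses the regulator as an iterated integral from $q_1$ to $q_2$.
Section 2 contains the definition of $e$ and the statement of the theorem, which
is proved in Section 3. In Section 4 we check that the two corrections cannot be
omitted.

\section{The regulator as a period}

Throughout, $C$ is a hyperelliptic curve of genus $g\ge2$ with involution $\s$,
the Weierstrass points $p,q_1,q_2$ are distinct, and $h$ is a function with
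divisor $2q_1-2q_2$. We put $U=C-\{p\}$, $H=H_1(C,\ZZ)$ and $H^1=H^1(C,\ZZ)$.
Elements of $H^1_\CC$ are viewed as harmonic forms on $C$ and as invariant forms
on $JC=H_\RR/H$, so that $\wedge^2H^1=H^2(JC,\ZZ)$. Paths are composed from left
to right. If $c^*\phi=a(t)dt$ and $c^*\psi=b(t)dt$ along a path $c$, then
$$\int_c\phi\psi=\int_{0\le t'\le t\le1}a(t')b(t)\,dt'dt.$$
Iterated integrals are extended linearly to formal sums of paths.

\subsection{The Collino cycle and its regulator}\label{collino}
For $s=1,2$ let $C_s\subset JC$ be the image of $C$ under $x\mapsto x-q_s$, and
let $h_s$ be the function $h$ transported to $C_s$. Collino's cycle is
$Z=(C_1,h_1)+(C_2,h_2)$. Let $\g$ be the chain $h^{-1}([0,\infty])$, oriented
from $q_1$ to $q_2$, and let $\g_s$ be its image in $C_s$. Take the branch of
$\log h$ on $C-\g$ with imaginary part in $(0,2\pi)$, and a 2-chain $D$ in $JC$
with $\partial D=\g_1+\g_2$. The regulator
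$$\reg(Z)\in J_2(JC):=\frac{(F^1H^2(JC,\CC))^*}{2\pi i\,H_2(JC,\ZZ)}$$
is by definition the class of the functional given on invariant forms $\theta$
by $2\int_C\log(h)\,\theta+2\pi i\int_D\theta$. Replacing $H^2(JC,\ZZ)$ by the
kernel of $\int_C$, and $H_2(JC,\ZZ)$ by the dual of this kernel, we obtain the
quotient $J_2(JC)_\prim$ and the class $\reg(Z)_\prim$. Set
$$R:=\reg(Z)-2\log h(p)\int_C\ \in J_2(JC).$$

Multiplying $h$ by a constant $\lambda$ adds to $Z$ the cycle
$(C_1,\lambda)+(C_2,\lambda)$, whose regulator is $2\log\lambda\int_C$. This does
not change $R$, so we may assume that $(0,\infty)$ contains no branch value of
$h$. Then $\g=\g^++\g^-$, where $\g^+$ and $\g^-=\s\g^+$ are smooth paths from
$q_1$ to $q_2$ in $U$.

\subsection{A formula for $R$}
The space $F^1H^2(JC,\CC)$ is spanned by the forms $\phi\wedge\psi$ with $\psi$
holomorphic. For such a pair, since $H^1(C,K_C(p))=0$, Dolbeault's theorem gives
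a $C^\infty$ section $\mu$ of $K_C(p)$ with $\phi\wedge\psi+d\mu=0$ on $U$.

\begin{prop}\label{period}
The class $R$ is represented by
$$\phi\wedge\psi\longmapsto 2\pi i\int_\g(\phi\psi-\psi\phi+2\mu).$$
\end{prop}

\begin{proof}
Orient the triangle $0\le t'\le t\le1$ by $dt\wedge dt'$ and map it to $JC$ by
$\g^\pm(t)-\g^\pm(t')$. The diagonal goes to a point and the side $t'=0$ goes to
$\g^\pm-q_1$. The side $t=1$ goes to $q_2-\g^\pm=\g^\mp-q_2$. So we can take for
$D$ the sum of these two triangles. The pullback of $\phi\wedge\psi$ to either
one has the form
$$\big(a(t)dt-a(t')dt'\big)\wedge\big(b(t)dt-b(t')dt'\big)
=\big(a(t')b(t)-b(t')a(t)\big)\,dt\wedge dt',$$
whence $\int_D\phi\wedge\psi=\int_\g(\phi\psi-\psi\phi)$.

The function $L=\log h-\log h(p)$ is holomorphic on $C-\g$, so
$d(L\mu)=-L\,\phi\wedge\psi$ on $U-\g$. The form $L\mu$ is bounded near $p$ and
grows logarithmically at $q_1$ and $q_2$, so these points contribute nothing to
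Stokes' formula. On the right bank of $\g$ the value of $L$ exceeds that on the
left bank by $2\pi i$. Hence $\int_CL\,\phi\wedge\psi=2\pi i\int_\g\mu$. The
result follows, because $R$ is represented by
$\theta\mapsto2\int_CL\,\theta+2\pi i\int_D\theta$.
\end{proof}

\section{Extensions}

\subsection{The MHS on paths}
Let $X$ be a smooth connected complex algebraic variety and let $a,b\in X$. The
free abelian group on the homotopy classes of paths from $a$ to $b$ has a
filtration $J^k$, obtained by multiplying on either side by the powers of the
augmentation ideal. Let $P(X;a,b)$ be its quotient by $J^4$. We use the following
basic facts from \cite{H} and \cite{HZ}; for (A) see also
\cite[Remark~4.6]{Lo}.

\begin{enumerate}
\item[(A)] $P(X;a,b)$ has a MHS, functorial in $(X,a,b)$. Composition of paths
and the augmentation $P(X;a,b)\to\ZZ(0)$ are morphisms of MHS.

\item[(B)] Let $X=C-\{q\}$. Then $J^k/J^{k+1}\simeq\otimes^kH$ as Hodge
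structures. Here $(c_1-1)\cdots(c_k-1)c$ corresponds to
$[c_1]\otimes\dots\otimes[c_k]$, for loops $c_j$ at $a$ and any path $c$ from $a$
to $b$.

\item[(C)] Let again $X=C-\{q\}$. Let $\phi,\psi$ be harmonic forms, one of them
holomorphic, and let $\mu$ be a $C^\infty$ section of $K_C(q)$ with
$\phi\wedge\psi+d\mu=0$ on $X$. Then $\int(\phi\psi+\mu)$ is a linear form on
$P(X;a,b)_\CC$ which vanishes on $J^3$ and induces $\phi\otimes\psi$ on
$J^2/J^3$. Each of its terms contains a form of type $(1,0)$, so it lies in
$F^1$; that is, it vanishes on $F^0P(X;a,b)_\CC$.
\end{enumerate}

We shall also use that morphisms of MHS are strict for both filtrations. When
$q,a,b$ are Weierstrass points, $\s$ acts on the quotient in (B) as $(-1)^k$.

\subsection{Colombo's classes}
Let $M_s=J/J^4\subset P(C-\{q_s\};p,p)$. Since $1-\s$ kills $J^2/J^3$, it induces
a morphism of MHS
$$r_s:H=J/J^2\longrightarrow J/J^3,\qquad[\al]\mapsto\al-\s\al.$$
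The class $e_s\in\Ext_{MHS}(\otimes^3H^1,H^1)$ is the push-forward of
$$0\to(J/J^3)^*\to M_s^*\to\otimes^3H^1\to0$$
along the transpose of $r_s$.

Let $\Omega\in\otimes^2H^1$ be the intersection form
$x\otimes y\mapsto x\cdot y$ of $H$, and let
$\Pi(\phi\otimes\psi)=\int_C\phi\wedge\psi$. Pull $e_2-e_1$ back along
$\psi\mapsto\psi\otimes\Omega$, tensor on the left with $H^1$, and push forward
along $\Pi$. After a Tate twist this gives
$\tilde e\in\Ext_{MHS}(\otimes^2H^1,\ZZ)$. The class $e$ is the pullback of
$\tilde e$ along
$$\iota:\wedge^2H^1\to\otimes^2H^1,\qquad
\phi\wedge\psi\mapsto\phi\otimes\psi-\psi\otimes\phi,$$
and $Pe$ is the restriction of $e$ to the kernel of $\int_C$.

\subsection{Carlson's representatives}
Let $V$ and $W$ be torsion free MHS such that the weights of $V$ exceed those of
$W$. By \cite{Ca},
$$\Ext_{MHS}(V,W)\simeq\Hom(V,W)_\CC/\big(F^0+\Hom(V,W)_\ZZ\big),$$
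an extension being represented by a section which preserves $F$ followed by an
integral retraction. We identify $\Ext_{MHS}(\wedge^2H^1,\ZZ)$ with $J_2(JC)$ by
restricting a representative to $F^1$ and multiplying it by $2\pi i$. Then $Pe$
is the image of $e$ in $J_2(JC)_\prim$.

For $e_s$ we use transposed representatives. Thus $e_s$ is represented by
\begin{equation}\label{carlson}
\kappa_s\circ\tilde r_s:H\longrightarrow\otimes^3H_\CC,
\end{equation}
where $\tilde r_s:H\to M_s$ is any additive lift of $r_s$, and $\kappa_s$ is any
retraction of $(M_s)_\CC$ onto $(J^3/J^4)_\CC=\otimes^3H_\CC$ which preserves $F$.

Fix a symplectic basis $A_k,B_k$ of $H$, with $A_k\cdot B_k=1$. For
$\phi\in H^1$ put $x_\phi=\sum_k\big(\phi(A_k)B_k-\phi(B_k)A_k\big)$, so that
$\Pi(\phi\otimes\psi)=\psi(x_\phi)$. If $G:H\to\otimes^3H_\CC$ represents
$e_2-e_1$, then by construction $\tilde e$ is represented by
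\begin{equation}\label{contract}
\phi\otimes\psi\longmapsto\langle\psi\otimes\Omega,\,G(x_\phi)\rangle,
\end{equation}
where the brackets denote the duality pairing.

\subsection{Main result}
Choose $v,v'\in H$ such that $v/2$ and $v'/2$ represent the 2-torsion points
$q_2-q_1$ and $q_2-p$ of $JC$. They are determined modulo 2, so the class
$$\tau:=\pi i\;v\wedge v'\in J_2(JC)$$
is well defined and $2\tau=0$. We write $\tau$ also for its image in
$J_2(JC)_\prim$.

\begin{thm}\label{main}
Let $p,q_1,q_2$ be distinct Weierstrass points of a hyperelliptic curve $C$ of
genus $g$, and let $h$ be a function with divisor $2q_1-2q_2$. Then
\begin{equation}
e=(2g+1)\Big(\reg(Z)-2\log h(p)\int_C\Big)+\tau\ \in J_2(JC),
\end{equation}
and consequently
\begin{equation}
Pe=(2g+1)\reg(Z)_\prim+\tau\ \in J_2(JC)_\prim.
\end{equation}
\end{thm}

\section{Moving the puncture and proof of Theorem \ref{main}}

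\subsection{The action of paths on loops}
The surface
$$Y=\{(x,q)\in C\times U:\ x\ne q\}$$
is a topological fibre bundle over $U$, with fibres $C-\{q\}$ and with the
section $q\mapsto(p,q)$. Through this section we regard paths in $U$ as paths in
$Y$. Put $y_s=(p,q_s)$ and $N_s=\pi_1(C-\{q_s\},p)$. The homotopy sequence of the
bundle gives $\pi_1(Y,y_s)=\pi_1(U,q_s)\ltimes N_s$. For $\al\in N_s$ and a path
$c$ in $U$ from $q_s$ to $q_{s'}$ define
$$\al*c:=c^{-1}\al\,c\ \in N_{s'},$$
and extend bilinearly. We have $\al*(cc')=(\al*c)*c'$. Since $\s$ acts diagonally
on $Y$, we also have $\s(\al*c)=\s\al*\s c$.

The first projection $Y\to C$ contracts $c$, so $\al*c$ and $\al$ have the same
class in $H$. The isomorphism of group rings $*c$ therefore induces the identity
on every $J^k/J^{k+1}=\otimes^kH$. It follows that $J^k*J^l\subset J^{k+l}$. We
denote by $*$ also the induced pairings
$\otimes^kH\times\otimes^lH\to\otimes^{k+l}H$.

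\begin{lem}\label{hodge}
The map $*:M_1\otimes P(U;q_1,q_2)\to M_2$ is a morphism of MHS.
\end{lem}

\begin{proof}
Up to homotopy, a path in $Y$ from $y_1$ to $y_2$ is uniquely a product $c\be$
with $c$ in $U$ and $\be\in N_2$. Put $\rho(c\be)=\be$. Under $\rho$, right
multiplication by $N_2$ becomes right multiplication on $\ZZ N_2$, and right
multiplication by $\pi_1(U,q_2)$ becomes the action $*$. Both actions are trivial
on the graded quotients of $\ZZ N_2$. Hence $\rho(J^k)\subset J^k$, and we obtain
maps
$$P(U;q_1,q_2)\otimes P(C-\{q_2\};p,p)\xrightarrow{\ m\ }P(Y;y_1,y_2)
\xrightarrow{\ \rho\ }P(C-\{q_2\};p,p),$$
where $m$ is composition of paths. By (A), $m$ is a morphism of MHS, and so is
$\rho\circ m$, which is the augmentation tensored with the identity. Since $m$ is
surjective and strict, $\rho$ is a morphism of MHS. Now $\al*c=\rho(\al c)$, and
$\al\otimes c\mapsto\al c$ is a morphism by (A).
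\end{proof}

Let $\omega=\sum_k(A_k\otimes B_k-B_k\otimes A_k)$. We shall use twice the
identity
\begin{equation}\label{dual}
\sum_k\big((A_k\cdot z)B_k-(B_k\cdot z)A_k\big)=z\qquad(z\in H).
\end{equation}

\begin{lem}\label{graded}
Let $x,y,z\in H$. Then $*y$ is a derivation of the tensor algebra of $H$, and
$$x*y=\pm(x\cdot y)\,\omega,\qquad
x*(y\otimes z)=(x\cdot y)(\omega\otimes z-z\otimes\omega),$$
where the sign does not depend on $x$ and $y$.
\end{lem}

\begin{proof}
Represent $x$ and $y$ by transverse loops $\al\in N_1$ and $c\in\pi_1(U,q_1)$.
The ring automorphism $*c$ is trivial on the graded quotients, so $*(c-1)$
induces a derivation, which is $*y$.

A loop $\ell\in N_1$ around $q_1$ is a meridian of the diagonal of $C\times U$.
Suitably oriented, it is the product of the commutators of standard generators
of $N_1$, so $\ell\equiv1+\omega$ modulo $J^3$ in $\ZZ N_1$. The same holds for
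its conjugates under $\pi_1(Y,y_1)$, since this group acts trivially on
$J^2/J^3$. The commutator $\al^{-1}c^{-1}\al c$ bounds the square $\al\times c$
in $C\times U$, and this square meets the diagonal transversally at the crossings
of $\al$ and $c$. So the commutator is a product of conjugates of $\ell^{\pm1}$,
one for each crossing, with total exponent $\pm(x\cdot y)$. Thus
$\al*c-\al\equiv\pm(x\cdot y)\omega$ modulo $J^3$, which is the first formula.

The Leibniz rule and (\ref{dual}) now give
$\omega*z=\pm(\omega\otimes z-z\otimes\omega)$, with the same sign. In
$x*(y\otimes z)=(x*y)*z$ the two signs cancel.
\end{proof}

\subsection{The extension class $e_2-e_1$}
By strictness there is an element $\delta\in F^0P(U;q_1,q_2)_\CC$ of
augmentation 1. Averaging it with $\s\delta$, we may assume that
$\s\delta=\delta$. Put
$$\ep=\g^++\g^--2\delta,\qquad\nu=\g^+-\g^-.$$
Both lie in $J$. Since $\ep$ is invariant under $\s$, which is $-1$ on $J/J^2$,
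it lies in $J^2$; let $\bar\ep\in\otimes^2H_\CC$ be its class. Since
$\int_\nu=2\int_{\g^+}$ on harmonic forms, we may take for $v$ the class of $\nu$
in $H$.

\begin{prop}\label{difference}
The class $e_2-e_1$ is represented by
$$G(x)=x*\eta,\qquad\text{where}\quad\eta=\bar\ep+\tfrac12\,v\otimes v'.$$
\end{prop}

\begin{proof}
Choose an additive lift $x\mapsto\tilde x$ from $H$ to $M_1$. In (\ref{carlson})
take
$$\tilde r_1(x)=\tilde x-\s\tilde x,\qquad
\tilde r_2(x)=(1-\s)(\tilde x*\g^+)=\tilde x*\g^+-\s\tilde x*\g^-.$$
The map $*\delta$ preserves $F$ by Lemma~\ref{hodge}, and it is the identity on
$\otimes^3H_\CC$. So, having chosen $\kappa_2$, we may take
$\kappa_1(u)=\kappa_2(u*\delta)$. Then $e_2-e_1$ is represented by $\kappa_2$
applied to
\begin{align*}
\tilde r_2(x)-\tilde r_1(x)*\delta
&=\tilde x*(\g^+-\delta)-\s\tilde x*(\g^--\delta)\\
&=\tfrac12(\tilde x-\s\tilde x)*\ep+\tfrac12(\tilde x+\s\tilde x)*\nu.
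\end{align*}
Since $\ep$ and $\tilde x+\s\tilde x$ lie in $J^2$, both terms lie in $J^3$, where
$\kappa_2$ is the identity. The representative is therefore
$$x\longmapsto x*\bar\ep+\tfrac12\,T(x),\qquad
T(x):=(\tilde x+\s\tilde x)*\nu\in\otimes^3H.$$

It remains to identify the half-integral term, that is, to show that
\begin{equation}\label{mod2}
T(x)\equiv x*(v\otimes v')\pmod 2.
\end{equation}
Changing $\tilde x$ by $u\in J^2$ changes $T(x)$ by $2u*\nu$, so for each $x$ we
may use any lift. Let $w\ne p,q_1$ be a Weierstrass point and let $c$ be a path
from $p$ to $w$ in $C-\{q_1\}$. Let $x$ be the class of the loop
$\al=c\,(\s c)^{-1}$, so that $x/2$ represents $w-p$. These $2g$ points generate
the 2-torsion of $JC$ \cite[Ch.~IIIa, \S2]{Mu}, so it suffices to check
(\ref{mod2}) for such $x$. Take $\tilde x=\al-1$. As $\s\al=\al^{-1}$, the element
$\tilde x+\s\tilde x=(\al-1)^2\al^{-1}$ has class $x\otimes x$.
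Lemma~\ref{graded} gives
$$T(x)=\pm(x\cdot v)(\omega\otimes x+x\otimes\omega)
\equiv x*(v\otimes x)\pmod2.$$
If $w=q_2$, then $x\equiv v'$ and we are done. Otherwise we can choose for $c$ a
lift of a path in $\PP^1-[0,\infty]$. Then $\al$ misses $\g$, so $x\cdot v=0$ and
both sides of (\ref{mod2}) vanish.
\end{proof}

\subsection{The extension classes $e$ and $Pe$}

\begin{proof}[Proof of Theorem \ref{main}]
For $y,z\in H$, the definitions and (\ref{dual}) give $x_\phi\cdot y=-\phi(y)$ and
$$\langle\psi\otimes\Omega,\omega\otimes z\rangle=-\psi(z),\qquad
\langle\psi\otimes\Omega,z\otimes\omega\rangle=2g\,\psi(z).$$
Hence, by Lemma~\ref{graded},
$$\langle\psi\otimes\Omega,\,x_\phi*(y\otimes z)\rangle=(2g+1)\,\phi(y)\psi(z).$$
By (\ref{contract}) and Prop.~\ref{difference}, the class $\tilde e$ is thus
represented by $(2g+1)\eta$, viewed as a linear form on $\otimes^2H^1$. To obtain
$e\in J_2(JC)$ we compose with $\iota$ and multiply by $2\pi i$.

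Let $\phi,\psi,\mu$ be as in Prop.~\ref{period}. Apply (C) on $U$ to
$\int(\phi\psi+\mu)$ and to $\int(\psi\phi-\mu)$. Both vanish on $\delta\in F^0$,
so
$$\langle\iota(\phi\wedge\psi),\bar\ep\rangle
=\int_\ep(\phi\psi-\psi\phi+2\mu)=\int_\g(\phi\psi-\psi\phi+2\mu).$$
By Prop.~\ref{period}, the summand $\bar\ep$ of $\eta$ contributes $(2g+1)R$ to
$e$. The summand $\frac12v\otimes v'$ contributes $(2g+1)\tau=\tau$. This proves
the formula for $e$, and restriction to the kernel of $\int_C$ gives the formula
for $Pe$.
\end{proof}

\section{Final remarks}

\subsection{The logarithmic term}
The class $e$ does not involve the choice of $h$. On the other hand, by
\ref{collino}, replacing $h$ by $\lambda h$ changes $\reg(Z)+n\log h(p)\int_C$ by
$(n+2)\log\lambda\int_C$. So $n=-2$ is the only possible coefficient. The factor
2 is a matter of notation, since \cite{Co} identifies $\int_C$ with
$\Pi\circ\iota$, which is twice the integral. The minus sign is present in
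\cite[Prop.~3.4 and 3.5]{Co} and is lost only in the last step there.

\subsection{The torsion term}
The class $\tau$ never vanishes, even in $J_2(JC)_\prim$. Indeed, let $x,y\in H$
be independent modulo 2, and suppose that $\pi i\,x\wedge y$ is zero in
$J_2(JC)_\prim$. Put $K=\ker\int_C$. Since
$K_\CC=F^1K_\CC+\overline{F^1K_\CC}$, a real linear form vanishing on $F^1K_\CC$
is zero. So $x\wedge y$ takes even values on $K$, and is congruent modulo 2 to a
multiple of $\int_C=\sum_kA_k\wedge B_k$. This is impossible: modulo 2 the
bivector $x\wedge y$ has rank 2, while such a multiple has rank $0$ or $2g\ge4$.
The pair $v,v'$ is independent modulo 2, because $q_2-q_1$ and $q_2-p$ are
distinct nonzero points of $JC$.

The same argument applies to $q_2-q_1$ and $p-p'$, where $p'$ is a fourth
Weierstrass point. It shows that $Pe$ changes when $p$ is replaced by $p'$. Since
$\reg(Z)_\prim$ does not depend on $p$, no other choice of signs or
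normalizations can remove the torsion term from Theorem~\ref{main}.

\end{document}
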